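\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[utf8]{inputenc}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\L{\mathcal L}
\def\HB{\mathcal H}
\def\K{\mathcal K}
\def\E{\mathcal E}
\def\D{\mathfrak d}
\def\A{\mathbf A}
\def\BB{\mathsf B}
\def\trel{t_{\rm rel}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title[Irreversible local dynamics of spin systems]{Irreversible local dynamics of lattice spin systems:\\ local balance and absence of acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider Markov dynamics with bounded rates and bounded range which preserve the Gibbs measure of a nearest neighbour spin system on a $d$-dimensional torus. Neither reversibility nor translation invariance is assumed. Let $d\ge3$ and let the bond matrices be invertible, as they are for Ising, Potts, random field and $\pm J$ spin glass models at any finite positive temperature. We prove that every such dynamics is a sum of operators of bounded range, each of which preserves the measure by itself. If the dynamics is elliptic, it follows that its relaxation time, and the integrated autocorrelation of every observable, agree with those of the heat bath dynamics up to constants independent of the volume. In particular, breaking detailed balance within this class cannot change the dynamical critical exponent. The main step is to show that the transfer matrices have no local conserved quantity. For the planar Ising model, we prove that the decomposition theorem holds if and only if the magnetic field is nonzero.
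\end{abstract}
\maketitle

\section{Introduction}

To sample a Gibbs measure by a Markov chain, one only needs the measure to be invariant. Detailed balance is the usual way to ensure this, but giving it up can shorten the relaxation time by a power of the size of the system. This is known for lifted random walks \cite{CLP,DHN}, and was observed for the mean field Ising model \cite{TCV}. Irreversible updates have therefore been proposed for lattice models as well (see \cite{ST,FW}), where one would like to reduce critical slowing down.

\medskip

Deciding what such updates can achieve is difficult, because invariance is a global condition on the rates, and its solutions are not known. Some of them are easy to write down: one adds local generators, each of which preserves the measure. We call the resulting dynamics \emph{locally balanced}. They satisfy a sector condition, by an argument which goes back to Varadhan \cite{Var} (see also \cite{KLO}), and so they gain at most a constant factor over a reversible dynamics. The question is whether there are other solutions.

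\medskip

In low dimension there are. K\"unsch \cite{Kun} found a dynamics for the planar Ising model without field in which a spin only looks at its northern and eastern neighbours. At zero temperature, directed dynamics of this type remove a droplet in a time proportional to its diameter instead of its area \cite{GP}. Godr\`eche and Bray \cite{GB} (see also \cite{God}) solved the invariance equations for single spin flips whose rates depend on nearest neighbours. They found irreversible solutions on the square and triangular lattices, and none on the cubic lattice. This is the earlier result closest to ours. It comes from solving a finite linear system, and gives no information on longer ranges. De Carlo and Gabrielli \cite{DG} built irreversible dynamics from local cycles in configuration space. They noted that some local dynamics rely on global cycles, and conjectured that global cycles make convergence faster.

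\medskip

In this paper we settle the question in dimension $d\ge3$, for rates of any finite range and for all nearest neighbour systems with positive invertible bond matrices. Theorem \ref{th:main} states that invariance forces local balance. Hence an elliptic local dynamics is never faster than the heat bath dynamics by more than a constant factor (Corollary \ref{cor:speed}). No mixing property of the measure is used, so the result applies at critical points, in the coexistence region and to disordered systems. It also holds for the planar Ising model in a nonzero field.

\medskip

Our starting point is the method used by Fajfrov\'a, Gobron and Saada \cite{FGS} for product invariant measures of mass migration processes. They attach to each local generator the defect $\A$ between incoming and outgoing probability flows. They show that, for asymmetric jumps, invariance means that $\A$ is the gradient of a potential $\psi$, and they also read this relation backwards to construct rates. For an interacting measure, we show that the sum of the potential over a hyperplane is a conserved quantity of the transfer matrices. We then prove that there is no such quantity (Theorem \ref{th:rigid}), and construct local rates which cancel the defect. To prove Theorem \ref{th:rigid} we examine the terms of largest width. This strategy was introduced by Shiraishi \cite{Shi} for quantum Hamiltonians, and was applied to quantum Ising models and to higher dimensions in \cite{Ch1,Ch2,ShT}. Those results concern commutators with a Hamiltonian, and do not cover transfer matrices.

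\medskip

Section \ref{s-model} describes the model. Section \ref{s-results} contains the results and their applications. These are proved in Section \ref{s-proofs}, except for Theorem \ref{th:rigid}, to which Section \ref{s-rigid} is devoted. In Section \ref{s-ex} we test our assumptions on two examples.

\section{The model}\label{s-model}

\subsection{Description}
Let $\T=(\Z/N\Z)^d$ with $d\ge2$, $N\ge3$, and let $B_r(x)$ be the cube of radius $r$ centred at $x$. Each site carries a variable $\eta_x=(\sigma_x,\omega_x)$ in a finite set $S=\Sigma\times\Upsilon$, with $|\Sigma|\ge2$. Here $\sigma_x$ is the spin, and $\omega_x$ is an auxiliary variable which the dynamics may use, for instance a local direction of motion. The set $\Upsilon$ may be a singleton. The Gibbs measure is
\begin{equation}\label{mu}
\mu(\eta)\propto\prod_{x\in\T}\prod_{i=1}^d W_{x,i}(\sigma_{x+e_i},\sigma_x),
\end{equation}
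where the bond matrices satisfy, for some $\kappa>0$,
\begin{equation}\label{kappa}
\kappa\le W_{x,i}(a,b)\le\kappa^{-1}\quad(a,b\in\Sigma),\qquad |\det W_{x,i}|\ge\kappa .
\end{equation}
We denote by $\|\cdot\|$ the norm of $L^2(\mu)$, and by $E_B$ the conditional expectation given the variables outside $B$.

An operator $\L_x$ is \emph{local at $x$ with range $r$} if, for $B=B_r(x)$,
\begin{equation}\label{local}
\L_xf(\eta)=\sum_{\xi\in S^B}c_x(\eta_B,\xi)\bigl(f(\eta^\xi)-f(\eta)\bigr),
\end{equation}
where $\eta^\xi$ equals $\xi$ on $B$ and $\eta$ elsewhere. The rates $c_x$ are real numbers, and $\max|c_x|$ is the \emph{size} of $\L_x$. The operator is \emph{Markov} if $c_x\ge0$. Its \emph{defect} is the function
\begin{equation}\label{defect}
\A_x(\eta)=\sum_{\xi\in S^B}c_x(\xi,\eta_B)\frac{\mu(\eta^\xi)}{\mu(\eta)}-\sum_{\xi\in S^B}c_x(\eta_B,\xi),
\end{equation}
which is characterized by $\mu(\L_xf)=\mu(\A_xf)$ for all $f$. We say that $\L_x$ is \emph{balanced} if $\A_x=0$.

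A \emph{dynamics of range $r\ge1$} is a generator $\L=\sum_{x\in\T}\L_x$, where each $\L_x$ is Markov, local at $x$ with range $r$, and of size at most $1$. Several sites may change at once, and the rates may depend on $x$ and $N$. The measure $\mu$ is invariant if and only if $\sum_x\A_x=0$.

Our reference is the heat bath dynamics, with generator and Dirichlet form
\[
\HB=\sum_{x\in\T}(E_x-1),\qquad \E(f)=-\mu(f\HB f)=\sum_{x\in\T}\|f-E_xf\|^2 .
\]
For $\varepsilon\in(0,1]$, a dynamics which preserves $\mu$ is \emph{$\varepsilon$-elliptic} if
\begin{equation}\label{ell}
-\mu(f\L f)\ge\varepsilon\,\E(f)\qquad\text{for all }f.
\end{equation}
This holds in particular when every change of a single site has rate at least $\varepsilon$.

Throughout, $C$ denotes a constant which depends only on $d$, $|S|$, $\kappa$ and the ranges involved. It never depends on $N$.

\subsection{Examples}
External fields can be absorbed in the bond matrices, so \eqref{kappa} covers the following systems.

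\smallskip\noindent$\bullet$ \emph{Ising models}, with $\Sigma=\{-1,1\}$ and
$\mu\propto\exp\bigl(\sum_{\{x,x'\}}J_{xx'}\sigma_x\sigma_{x'}+\sum_xh_x\sigma_x\bigr)$, where the first sum is over bonds. We need bounded fields, and $|J_{xx'}|$ bounded away from $0$ and $\infty$. This includes every realization of the $\pm J$ spin glass and of the Ising model in a bounded random field. The model is \emph{homogeneous} if $J_{xx'}=J$ and $h_x=h$.

\smallskip\noindent$\bullet$ \emph{Potts models}, with $W(a,b)=\exp(J\mathbf 1_{a=b})$ and $J\ne0$. With $q$ colours, $\det W=(e^J-1)^{q-1}(e^J+q-1)$.

\subsection{Transfer matrices}\label{ss-transfer}
Extend the weights periodically to $\Z^d$, and write $x=(y,t)$ with $y\in\Z^{d-1}$, $t\in\Z$. Attach a copy of $\C^\Sigma$ to each $y$. The transfer matrix from layer $t$ to layer $t+1$ is
\[
T_t=M_tD_t,\qquad M_t=\bigotimes_yW_{(y,t),d},
\]
where $D_t$ is the diagonal operator given by the product of the weights of the bonds in layer $t$. These products are infinite, but conjugation by them is well defined on operators acting on finitely many sites.

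Every matrix is a scalar plus a traceless matrix. So an operator acting on finitely many sites is uniquely a finite sum $\sum_VY^V$, where the \emph{component} $Y^V$ acts on the set $V$ and is traceless at each site of $V$. An \emph{extensive operator} is a family $Q=(Q^V)_{V\neq\emptyset}$ of such components, whose nonzero members have bounded diameter. We think of it as the formal sum $\sum_VQ^V$ modulo scalars, and we conjugate it term by term. A \emph{conserved quantity} is a sequence $(Q_t)_{t\in\Z}$ of extensive operators, with a common bound on the diameters, such that
\begin{equation}\label{cons}
Q_{t+1}=T_tQ_tT_t^{-1}\qquad\text{for all }t\in\Z .
\end{equation}

We decompose functions in the same way: $f=\sum_Uf^U$, where $f^U$ depends only on the variables in $U$ and has zero uniform average in each of them.

\section{Local balance}\label{s-results}

In this section we assume \eqref{kappa} and
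\begin{equation}\label{H}
d\ge3,\quad\text{or}\quad d=2\text{ and the model is a homogeneous Ising model with }J\ne0,\ h\neq0 .
\end{equation}

\subsection{Necessary and sufficient conditions for invariance}

A sum of balanced operators preserves $\mu$. Our main result is the converse.

\begin{theorem}\label{th:main}
Let $\L$ be a dynamics of range $r$ for which $\mu$ is invariant.
\begin{itemize}
\item[(a)] We can write $\L=\sum_{x\in\T}\L'_x$, where each $\L'_x$ is balanced, is local at $x$ with a range $r_*$ depending only on $r$ and $d$, and has size at most $C$.
\item[(b)] If every change of a single site has rate at least $\varepsilon\in(0,1]$, then $\L$ is a sum of balanced local Markov operators of range at most $C/\varepsilon$.
\end{itemize}
\end{theorem}

For a fixed configuration outside its cube, the probability flow of a balanced Markov operator is divergence free, so it is a positive combination of cycles. Thus every dynamics in (b) is a superposition of local cycles in the sense of \cite{DG}.

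Theorem \ref{th:main} rests on the following statement, which does not involve any dynamics.

\begin{theorem}\label{th:rigid}
Every conserved quantity of the transfer matrices is zero.
\end{theorem}

\subsection{Applications}

The first consequence is a sector inequality, which does not require ellipticity.

\begin{proposition}\label{prop:sector}
If $\L$ is a dynamics of range $r$ for which $\mu$ is invariant, then
\begin{equation}\label{sector}
\mu(f\L g)^2\le C\,\E(f)\,\E(g)\qquad\text{for all real functions }f,g .
\end{equation}
\end{proposition}

Define the relaxation time, and the integrated autocorrelation of a function $f$ with $\mu(f)=0$, by
\[
\trel(\L)=\inf\bigl\{t:\|e^{t\L}-\mu\|_{L^2\to L^2}\le e^{-1}\bigr\},\qquad
v_\L(f)=\int_0^\infty\mu(f\,e^{t\L}f)\,dt .
\]
Thus $\trel(\HB)$ is the inverse spectral gap of $\HB$, and $2v_\L(f)$ is the asymptotic variance of the time averages of $f$. Let $t_{\rm mix}(\L)$ be the total variation mixing time, with threshold $1/4$.

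\begin{corollary}\label{cor:speed}
Let $\L$ be an $\varepsilon$-elliptic dynamics of range $r$ for which $\mu$ is invariant. Then, for every $f$ with $\mu(f)=0$,
\begin{equation}\label{compare}
\frac{\varepsilon}{C}\,v_\HB(f)\le v_\L(f)\le\frac1\varepsilon\,v_\HB(f),\qquad
\frac{\varepsilon}{C}\,\trel(\HB)\le \trel(\L)\le\frac1\varepsilon\,\trel(\HB).
\end{equation}
Moreover $t_{\rm mix}(\L)\ge\varepsilon\,\trel(\HB)/C$.
\end{corollary}

For instance, take the critical three-dimensional Ising model and any sequence of such dynamics with $r,\varepsilon$ fixed. Then $\log\trel/\log N$ has the same limit points as for the heat bath dynamics. Likewise, whenever the heat bath relaxation time is exponentially large, all these dynamics mix exponentially slowly.

\begin{remark}
Corollary \ref{cor:speed} covers lifted chains with one auxiliary variable per site, refreshed at a positive rate. It does not cover cluster algorithms or lifts by a single global variable, because these do not have bounded range.
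\end{remark}

Our last application is in infinite volume.

\begin{corollary}\label{cor:inf}
Consider translation invariant weights and a translation invariant dynamics of finite range on $\Z^d$. If one Gibbs measure is invariant, then every Gibbs measure is invariant.
\end{corollary}

The Gibbs measures here need not be translation invariant. So such a dynamics, if it preserves the plus phase of the three-dimensional Ising model, also preserves Dobrushin's interface states \cite{Dob}.

\section{Proofs for Section \ref{s-results}}\label{s-proofs}

\subsection{Proof of Theorem \ref{th:main}}
We say that $\psi$ is \emph{null on $B$} if $E_B\psi=0$. It is then null on every larger set. We say that $\psi$ is \emph{$r$-null at $x$} if it is null on $B_r(x)$ and depends only on the variables in $B_{r+1}(x)$. The first lemma shows that these functions are the possible defects.

\begin{lemma}\label{lem:defect}
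(a) The defect of an operator local at $x$, with range $r$ and size at most $1$, is $r$-null at $x$ and bounded by $C$.

(b) If $\psi$ is $r$-null at $x$, there is an operator $\K[\psi]$ with defect $\psi$ which is local at $x$ with range $r+1$, changes one site at a time, and has size at most $C\|\psi\|_\infty$.
\end{lemma}

\begin{proof}
Let $B=B_r(x)$.

(a) If $f$ does not depend on $\eta_B$, then $\mu(\A_xf)=\mu(\L_xf)=0$. The other claims are read from \eqref{defect}.

(b) Fix the variables outside $B$. Then $\sum_{z\in B}(E_z-1)$ is an irreducible generator on $S^B$, reversible for the conditional measure, and its single site rates are at least $1/C$. As $\psi$ has conditional mean zero, the equation $\sum_{z\in B}(1-E_z)u=\psi$ has a unique solution with conditional mean zero. This solution depends only on $B_{r+1}(x)$, and $\|u\|_\infty\le C\|\psi\|_\infty$. Set $u_z=(1-E_z)u$ and
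\[
\K[\psi]f=\sum_{z\in B}u_z\,(f-E_zf).
\]
Since $E_zu_z=0$, we have $\mu(\K[\psi]f)=\sum_z\mu(u_zf)=\mu(\psi f)$.
\end{proof}

We next represent functions by operators. We work on the cylinder $(\Z/N\Z)^{d-1}\times\Z$, with the periodically extended weights, where $E_B$ makes sense for every finite $B$. There $T_t$ is a finite matrix. It has positive entries and, by \eqref{kappa}, it is invertible. Put $T_{s,t}=T_{s-1}\cdots T_t$ for $s\ge t$, and $T_{s,t}=T_{t,s}^{-1}$ for $s<t$.

Let $f$ depend on the layers $a,\dots,b$, and let $\bar f$ be its average over the auxiliary variables. Writing $\sigma^s$ for the spins of layer $s$, we define a matrix $\Phi_t(f)$ by
\begin{equation}\label{Phi}
\bigl(T_{b,t}\,\Phi_t(f)\,T_{t,a}\bigr)(\sigma^b,\sigma^a)=\sum_{\sigma^{a+1},\dots,\sigma^{b-1}}\bar f(\sigma^a,\dots,\sigma^b)\prod_{s=a}^{b-1}T_s(\sigma^{s+1},\sigma^s).
\end{equation}
It does not depend on the choice of $a<b$. The map $\Phi_t$ is linear, and
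\begin{equation}\label{Phishift}
\Phi_t(1)=1,\qquad \Phi_{t+1}(f)=T_t\Phi_t(f)T_t^{-1}.
\end{equation}

\begin{lemma}\label{lem:Phi}
Let $x=(y,t)$, $\rho\ge1$ and $N>4\rho+3$.
\begin{itemize}
\item[(a)] If $f$ is null on a finite set, then $\Phi_t(f)=0$.
\item[(b)] If $f$ depends only on $B_\rho(x)$, then $\Phi_t(f)$ acts on $B_{2\rho}(y)$ and has norm at most $C\|f\|_\infty$. If moreover $\Phi_t(f)=0$, then $f$ is $2\rho$-null at $x$.
\item[(c)] The restriction of $\Phi_t$ to functions of $(\sigma^t,\sigma^{t+1})$ is a bijection onto the set of all matrices. Let $\Theta_t$ be its inverse. If $Y$ acts on $B_\rho(y)$ and has norm at most $1$, then $\Theta_t(Y)$ depends only on $B_{\rho+1}(x)$ and is bounded by $C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $a,b$ such that the finite set and all the variables of $f$ lie strictly between these two layers. The right-hand side of \eqref{Phi} is then a multiple of the conditional expectation of $f$ in this slab, which is zero.

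(b) The function $\bar f$ is a sum of boundedly many products $\prod_{|s-t|\le\rho}f_s(\sigma^s)$, where $f_s$ depends only on $B_\rho(y)$. View $f_s$ as a diagonal matrix. The image of such a product is the product of the matrices $T_{s,t}^{-1}f_sT_{s,t}$, with larger $s$ on the left. Conjugation by one transfer matrix, or by its inverse, enlarges the support by at most one site in each direction. It involves boundedly many bond matrices, which have bounded inverses. This proves the first claim.

Now fix the configuration outside $B=B_{2\rho}(y)\times[t-\rho,t+\rho]$. Consider the transfer matrices of the cross-section $B_{2\rho}(y)$, with the bonds to the fixed lateral spins included in their diagonal factors. Before each of the conjugations above, the support lies in $B_{2\rho-1}(y)$, so these lateral bonds play no role. Hence the new transfer matrices give the same operator $\Phi_t(f)$. If it is zero, then \eqref{Phi} for the new matrices, with $a=t-\rho-1$ and $b=t+\rho+1$, gives $E_Bf=0$. Finally $B\subset B_{2\rho}(x)$.

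(c) By \eqref{Phi} with $a=t$ and $b=t+1$, the inverse is
\[
\Theta_t(Y)=\frac{(T_tY)(\sigma^{t+1},\sigma^t)}{T_t(\sigma^{t+1},\sigma^t)}
=\frac{(M_tY')(\sigma^{t+1},\sigma^t)}{M_t(\sigma^{t+1},\sigma^t)},\qquad Y'=D_tYD_t^{-1}.
\]
The operator $Y'$ acts on $B_{\rho+1}(y)$, and the factors of $M_t$ outside this cube cancel.
\end{proof}

The next proposition allows us to cut a dynamics along hyperplanes. It is the only place where we use Theorem \ref{th:rigid}.

\begin{proposition}\label{prop:cut}
Let $\Gamma\subset\T$ be obtained by fixing some coordinates (possibly none), but not the $i$-th one. Put $\Gamma_t=\{x\in\Gamma:x_i=t\}$. For $x\in\Gamma$, let $\A_x$ be $r$-null at $x$ and bounded by $1$, and assume that $\sum_{x\in\Gamma}\A_x=0$. If $N\ge N_0(r)$, there are functions $\psi_x$, $x\in\Gamma$, which are $(4r+6)$-null at $x$ and bounded by $C$, such that
\begin{equation}\label{cut}
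\sum_{x\in\Gamma_t}\A_x=\sum_{x\in\Gamma_t}(\psi_x-\psi_{x-e_i})\qquad\text{for all }t .
\end{equation}
\end{proposition}

\begin{proof}
Our assumptions are symmetric in the coordinates, so we take $i=d$. We extend all the data periodically to the cylinder.

\smallskip\noindent\textbf{Step 1.} We construct the flux through a hyperplane. For each nonempty $U$ we have $\sum_{x\in\Gamma}\A_x^U=0$, and only sites with $U\subset B_{r+1}(x)$ contribute. Define
\[
\Psi_t^U=\sum_{x\in\Gamma,\ x_d\le t}\A_x^U=-\sum_{x\in\Gamma,\ x_d>t}\A_x^U,\qquad \Psi_t=\sum_{U\ne\emptyset}\Psi_t^U .
\]
If $\Psi_t^U\ne0$, then $U$ lies in two cubes of radius $r+1$ centred in $\Gamma$, one at height at most $t$ and one at height above $t$. Hence $U\subset B_{r+1}(z)$ for some $z\in\Gamma_t$. Assign each $U$ to one such $z$, periodically in $t$. This gives $\Psi_t=\sum_{z\in\Gamma_t}F_z$, where $F_z$ depends only on $B_{r+1}(z)$ and is bounded by $C$. By construction,
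\begin{equation}\label{flux}
\Psi_t-\Psi_{t-1}=\sum_{x\in\Gamma_t}\A_x+\text{constant}.
\end{equation}

\noindent\textbf{Step 2.} Let $Q_t=\Phi_t(\Psi_t)$. By Lemma \ref{lem:Phi}(b), it is a sum of operators acting on cubes of radius $2r+2$. By \eqref{flux}, Lemma \ref{lem:Phi}(a) and \eqref{Phishift}, the matrix $Q_{t+1}-T_tQ_tT_t^{-1}$ is scalar. Each component of this relation only involves sites within a distance depending on $r$. So, for $N\ge N_0(r)$, the periodic extension of the components $Q_t^V$, $V\ne\emptyset$, to $\Z^{d-1}$ is a conserved quantity. By Theorem \ref{th:rigid}, each $Q_t$ is scalar.

\smallskip\noindent\textbf{Step 3.} For $z\in\Gamma_t$, set $\psi_z=F_z-\Theta_t\Phi_t(F_z)$. By Lemma \ref{lem:Phi}, this function depends only on $B_{2r+3}(z)$ and is bounded by $C$. Since $\Phi_t(\psi_z)=0$, it is $(4r+6)$-null at $z$. By Step 2,
\[
\sum_{z\in\Gamma_t}\psi_z=\Psi_t-\Theta_t(Q_t)=\Psi_t+\text{constant}.
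\]
Back on the torus, \eqref{flux} shows that the two sides of \eqref{cut} differ by a constant. Both have mean zero under $\mu$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If the torus is contained in a cube whose radius is the claimed range, a single term equal to $\L$ suffices. So we may assume that $N$ is large.

(a) Apply Proposition \ref{prop:cut}, with $\Gamma=\T$ and $i=1$, to the defects of the $\L_x$ (its conclusion scales linearly with the bound on $\A_x$). Replace $\L_x$ by
\[
\L_x-\K[\psi_x]+\K[\psi_{x-e_1}].
\]
The sum over $x$ is unchanged. The new operators have range $4r+8$ and size at most $C$. By \eqref{cut}, their defects sum to zero on each hyperplane $\{x_1=t\}$.

Repeat this on each of these hyperplanes with $i=2$, and continue up to $i=d$. After step $i$, the defects sum to zero on each set where $x_1,\dots,x_i$ are fixed. After step $d$, each defect is zero. We have obtained balanced operators
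\begin{equation}\label{Lprime}
\L'_x=\L_x+\sum_{i=1}^d(\K_{i,x-e_i}-\K_{i,x}),
\end{equation}
where $\K_{i,x}$ is local at $x$ with range less than $r_*=r_*(r,d)$, has size at most $C$, and changes one site at a time.

(b) The generator $\L-\varepsilon\HB$ has nonnegative rates and preserves $\mu$. Assign each of its transitions to one of the modified sites, chosen as a function of the set of modified sites. This writes it as $\sum_x\L^\circ_x$, where the $\L^\circ_x$ are Markov, of range $2r$ and of size at most $C$. Let $\L'_x$ be given by \eqref{Lprime} for this generator.

For an integer $\ell\ge r_*$, put $\chi(x)=\prod_i\ell^{-2}(\ell-|x_i|)_+$. Then $\sum_x\chi(x)=1$ and $|\chi(x+e_i)-\chi(x)|\le\ell^{-d-1}$. Define
\[
\L''_z=\sum_x\chi(x-z)\L'_x+\frac{\varepsilon}{(4\ell+1)^d}\sum_{x\in B_{2\ell}(z)}(E_x-1).
\]
These operators are balanced, have range $2\ell+1$, and add up to $\L$. The first sum equals
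\[
\sum_x\chi(x-z)\L_x^\circ+\sum_{i,x}\bigl(\chi(x+e_i-z)-\chi(x-z)\bigr)\K_{i,x}.
\]
So its only negative rates are rates of single site changes in $B_{2\ell}(z)$, and they are at least $-C\ell^{-d-1}$. The second sum adds at least $\varepsilon\ell^{-d}/C$ to each of them. Hence $\L_z''$ is Markov as soon as $\ell\ge C^2/\varepsilon$.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Proposition \ref{prop:sector}]
Take $\L'_x$ from Theorem \ref{th:main}(a), and let $B=B_{r_*}(x)$. This operator commutes with multiplication by functions of the variables outside $B$. It kills constants and is balanced, so $\L'_xE_B=E_B\L'_x=0$.

Given the variables outside $B$, every configuration in $B$ has probability at least $1/C$. So $\L'_x$ has norm at most $C$ on $L^2(\mu)$, and $\|f-E_Bf\|^2\le C\sum_{z\in B}\|f-E_zf\|^2$. Therefore
\[
|\mu(f\L'_xg)|\le C\|f-E_Bf\|\,\|g-E_Bg\|\le C\Bigl(\sum_{z\in B}\|f-E_zf\|^2\Bigr)^{1/2}\Bigl(\sum_{z\in B}\|g-E_zg\|^2\Bigr)^{1/2}.
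\]
Sum over $x$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:speed}]
By \eqref{ell}, $\|e^{t\L}f\|\le\exp(-\varepsilon t/\trel(\HB))\|f\|$ when $\mu(f)=0$. This gives the upper bound on $\trel(\L)$.

Let $f\ne0$ have mean zero, and let $u,w$ be the mean zero solutions of $-\L u=-\HB w=f$. Then $v_\HB(f)=\E(w)$ and $v_\L(f)=-\mu(u\L u)\ge\varepsilon\E(u)$. The Cauchy--Schwarz inequality and \eqref{sector} give
\[
v_\L(f)^2=\mu(u\HB w)^2\le\E(u)\E(w),\qquad v_\HB(f)^2=\mu(w\L u)^2\le C\E(u)\E(w).
\]
Since $\E(u)\E(w)\le v_\L(f)v_\HB(f)/\varepsilon$, the first part of \eqref{compare} follows.

By submultiplicativity, $v_\L(f)\le\trel(\L)\sum_{k\ge0}e^{-k}\|f\|^2\le2\trel(\L)\|f\|^2$. An eigenfunction for the spectral gap of $\HB$ has $v_\HB(f)=\trel(\HB)\|f\|^2$. This gives the lower bound on $\trel(\L)$.

Finally, at $t=5t_{\rm mix}(\L)$ the operator $e^{t\L}-\mu$ has norm at most $2^{-4}$ on $L^\infty$, and at most $2$ on $L^1(\mu)$. By interpolation its norm on $L^2(\mu)$ is at most $8^{-1/2}<e^{-1}$. So $\trel(\L)\le5t_{\rm mix}(\L)$.
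\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inf}]
For a dynamics of finite range, a probability measure $\nu$ is invariant if and only if $\nu(\L f)=0$ for all local $f$ \cite[Chapter I]{Lig}. Formula \eqref{defect} only involves local ratios of weights, so it makes sense on $\Z^d$, and $\nu(\L_xf)=\nu(\A_xf)$ for every Gibbs measure $\nu$.

Let $\nu$ be an invariant Gibbs measure and $F_n=\sum_{x\in B_n(0)}\A_x$. We have $\nu(\A_x\A_z)=0$ if $z\notin B_{2r+1}(x)$. Hence $\nu(F_n\A_z)$ is bounded, and it equals $\nu(\L\A_z)=0$ for $z\in B_{n-2r-1}(0)$. So $\nu(F_n^2)=O(n^{d-1})$.

Suppose that $\sum_{x\in B_{r+1}(0)}\A_x$ depends on $\eta_0$, for some configuration $\zeta$ on $B_{2r+2}(0)\setminus\{0\}$. Condition on all the variables outside the grid $(2r+3)\Z^d\cap B_{n-r-1}(0)$. The grid variables are then independent, with probabilities at least $1/C$, and $F_n$ is a sum of functions of one grid variable each. The translate of $\zeta$ occurs around each grid site with probability at least $1/C$. So the variance of $F_n$ is at least a positive multiple of $n^d$, which is a contradiction.

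It follows that on a large torus $\sum_x\A_x$ does not depend on any variable. It has mean zero, so it vanishes. Apply Theorem \ref{th:main}(a) on one torus with $N$ large compared to $r_*$, and extend the $\L'_x$ periodically. Then $\L=\sum_x\L'_x$ on $\Z^d$, and every defect is zero. Hence $\nu'(\L f)=0$ for every Gibbs measure $\nu'$ and every local $f$.
\end{proof}

\section{Conserved quantities of the transfer matrices}\label{s-rigid}

In this section we prove Theorem \ref{th:rigid}. Suppose that $(Q_t)$ is a nonzero conserved quantity, and put $Q'_t=D_tQ_tD_t^{-1}$. Conjugation preserves the trace at each site, so
\begin{equation}\label{Mstep}
Q_{t+1}^V=M_t\,Q_t'^{\,V}M_t^{-1}\qquad\text{for every }V .
\end{equation}

\subsection{Terms of largest width}\label{ss-width}
Order $\Z^{d-1}$ lexicographically, so that $e=e_1$ is the largest of the vectors $\pm e_i$. The \emph{width} of a finite set $V$ is the vector $\max V-\min V$. The nonzero components of the $Q_t$ have finitely many widths. Let $\delta$ be the largest one. By \eqref{Mstep}, it is also the largest for the $Q'_t$.

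A \emph{pattern} is a triple $\pi=(P,a,b)$, where $P$ is a finite nonempty set and $a,b\in\Sigma^P$ differ at every site of $P$. Let $I_\pi=\bigotimes_{y\in P}|a_y\rangle\langle b_y|$. The non-diagonal part of $Q_t$ is uniquely written as $\sum_\pi I_\pi f_\pi$, where $f_\pi$ is a local function of the spins outside $P$, viewed as a diagonal operator. The term $I_\pi f_\pi^U$ belongs to the component indexed by $P\cup U$, and terms with different patterns are linearly independent.

The coefficient of $I_\pi$ in $Q'_t$ is $f'_\pi=R_\pi f_\pi$, with
\begin{equation}\label{R}
R_\pi=\gamma_\pi\prod_{y\in P,\ z\notin P,\ z\sim y}\frac{w_{yz}(a_y,\sigma_z)}{w_{yz}(b_y,\sigma_z)} .
\end{equation}
Here $w_{yz}$ is the weight of the bond $\{y,z\}$ in layer $t$, and the constant $\gamma_\pi>0$ comes from the bonds inside $P$. Each ratio in \eqref{R} is positive. It is also nonconstant, because $w_{yz}$ is invertible. This gives the following observation.

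\smallskip
\noindent$(*)$ \emph{If $z\notin P$ has exactly one neighbour in $P$, and $g\ne0$, then $g$ or $R_\pi g$ depends on $\sigma_z$. The same holds if factors attached to sites other than $z$ are removed from $R_\pi$.}
\smallskip

Write $u=\min P$ and $p=\max P$. The sites $u-e$ and $p+e$ each have exactly one neighbour in $P$. So $R_\pi=\varphi_-\varphi_+R_\pi^\circ$, where $\varphi_-$ is the ratio depending on $\sigma_{u-e}$, $\varphi_+$ is the ratio depending on $\sigma_{p+e}$, and $R^\circ_\pi$ depends on neither spin. We call $\pi$ \emph{long} if $p-u=\delta-e$.

\begin{lemma}\label{lem:long}
Let $\pi$ be a pattern with $f_\pi\neq0$.
\begin{itemize}
\item[(a)] We have $p-u\le\delta-e$.
\item[(b)] If $f_\pi$ depends on $\sigma_{u+\delta}$, or $f'_\pi$ depends on $\sigma_{p-\delta}$, then $\pi$ is long.
\item[(c)] If $\pi$ is long, there are functions $g_\pi,\tilde g_\pi$, independent of $\sigma_{u-e}$ and $\sigma_{p+e}$, such that
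\begin{equation}\label{split}
f_\pi=\frac{g_\pi}{\varphi_+}+\frac{\tilde g_\pi}{\varphi_-},\qquad f'_\pi=R^\circ_\pi\,(g_\pi\varphi_-+\tilde g_\pi\varphi_+).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) By $(*)$, $f_\pi$ or $f_\pi'$ depends on $\sigma_{p+e}$. So some nonzero component contains $u$ and $p+e$.

(b) Let $v=u+\delta$, and suppose that $f_\pi$ depends on $\sigma_v$. Choose two values of $\sigma_v$ for which the difference $\nabla f_\pi$ is not the zero function. If $\pi$ is not long, then $p+e<v$. So $R_\pi$ does not depend on $\sigma_v$, and $\nabla f'_\pi=R_\pi\nabla f_\pi$. By $(*)$, one of these two differences depends on $\sigma_{u-e}$. This gives a nonzero component containing $u-e$ and $v$, whose width exceeds $\delta$. The second case is the same, with the order reversed and $R_\pi$ replaced by its inverse.

(c) Fix all the spins except $\sigma_{u-e}$ and $\sigma_{p+e}$. No nonzero component contains both sites. So $f_\pi=f_-(\sigma_{u-e})+f_+(\sigma_{p+e})$, and $\varphi_-\varphi_+f_\pi$ is also a sum of this kind. Denoting by $[\,\cdot\,]$ the class of a function of one spin modulo constants, we get
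\[
[\varphi_-f_-]\otimes[\varphi_+]+[\varphi_-]\otimes[\varphi_+f_+]=0 .
\]
As $[\varphi_\pm]\ne0$, there is a number $\theta$ with $[\varphi_\pm f_\pm]=\pm\theta[\varphi_\pm]$. Thus $f_+=\theta+g_\pi/\varphi_+$ and $f_-=-\theta+\tilde g_\pi/\varphi_-$, where $g_\pi,\tilde g_\pi$ depend only on the fixed spins.
\end{proof}

Let $\D$ be the space of traceless diagonal matrices, and let $o$ be the projection on the off-diagonal part. For a one-site factor $M$ of $M_t$, put $\tilde\D=M^{-1}\D M$. If $MA=A'M$ with $A,A'$ diagonal, then $A$ is scalar, because $M$ has no zero entry. Hence
\begin{equation}\label{transv}
\D\cap\tilde\D=\{0\},\qquad\text{and $o$ is injective on $\tilde\D$ and on $M\D M^{-1}$.}
\end{equation}
If $\delta<e$, all the $Q_t$ and $Q'_t$ are diagonal by Lemma \ref{lem:long}(a), and they vanish by \eqref{Mstep} and \eqref{transv}. So $\delta\ge e$.

Let $V$ have width $\delta$ and let $Y=Q_t'^{\,V}$. By Lemma \ref{lem:long}(a), neither $Y$ nor $M_tYM_t^{-1}$ has a part which is off-diagonal at both ends of $V$. At each end, decompose the traceless matrices into $\D$, $\tilde\D$ and a complement. A nonzero block of $Y$ must have $\D$ at one end and $\tilde\D$ at one end. Therefore
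\begin{equation}\label{Y12}
Y=Y_1+Y_2,\qquad Y_1\in\D\otimes(\cdots)\otimes\tilde\D,\qquad Y_2\in\tilde\D\otimes(\cdots)\otimes\D,
\end{equation}
where the outer factors are at $\min V$ and $\max V$. The reflection $y\mapsto-y$ preserves our assumptions and exchanges $Y_1$ with $Y_2$. So we may assume that $Y_1\ne0$ for some pair $(t,V)$. We call such pairs \emph{active}. By \eqref{Y12},
\begin{equation}\label{parts}
o_{\max V}\bigl(Q_t'^{\,V}\bigr)=o_{\max V}(Y_1),\qquad o_{\min V}\bigl(Q_{t+1}^V\bigr)=o_{\min V}\bigl(M_tY_1M_t^{-1}\bigr),
\end{equation}
where $o_y$ acts at the site $y$. By \eqref{transv}, each of these two operators is nonzero exactly when $(t,V)$ is active. By Lemma \ref{lem:long}, every pattern occurring in them is long and has $g_\pi\ne0$, in $Q_t$ for the first operator and in $Q_{t+1}$ for the second.

\subsection{The case $d\ge3$}
Here a second coordinate is available. Define the \emph{height} of $V$ as $\max_{z\in V}z_2-(\min V)_2$. Let $H$ be the largest height among active pairs. It is finite because the diameters are bounded.

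\smallskip\noindent\textbf{Step 1.} We claim that if $\pi$ is a long pattern with $g_\pi\neq0$ in some $Q_s$, then
\begin{equation}\label{low}
y_2<u_2+H\qquad\text{for all }y\in P .
\end{equation}
Take $y\in P$ with the largest second coordinate. The site $y+e_2$ has exactly one neighbour in $P$, and it differs from $u-e$ and $p+e$. By $(*)$, $g_\pi$ or $R_\pi^\circ g_\pi$ depends on $\sigma_{y+e_2}$.

In the first case, \eqref{split} gives a nonzero term of $Q_s$ with pattern $\pi$ whose set $V$ contains $u$, $p+e$ and $y+e_2$. This set has width $\delta$ and minimum $u$, so $(s-1,V)$ is active. In the second case we get a nonzero term of $Q'_s$ with pattern $\pi$ whose set $V$ contains $u-e$, $p$ and $y+e_2$. This set has minimum $u-e$ and maximum $p$, so $(s,V)$ is active. In both cases $(\min V)_2=u_2$. Hence $y_2+1-u_2\le H$, which proves \eqref{low}.

\smallskip\noindent\textbf{Step 2.} Take an active pair $(t,V)$ of height $H$, and $z\in V$ with $z_2=(\min V)_2+H$. For a pattern occurring in \eqref{parts}, the ends of $V$ are either $u-e$ and $p$, or $u$ and $p+e$. By \eqref{low}, $z$ is not an end of $V$, and $z\notin P$.

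So both operators in \eqref{parts} are diagonal at $z$. By the injectivity in \eqref{transv}, so are $Y_1$ and $M_tY_1M_t^{-1}$. The factor of $Y_1$ at $z$ then lies in $\D\cap\tilde\D=\{0\}$. This contradicts $Y_1\ne0$, and proves Theorem \ref{th:rigid} for $d\ge3$.

\subsection{The planar Ising model in a field}
Let $X,Z$ be the Pauli matrices, with $Z|a\rangle=a|a\rangle$ and $X|a\rangle=|-a\rangle$. Moving the field from one bond to another conjugates the transfer matrices by products of one-site diagonal matrices, which does not affect the statement. So we take
\[
D_t=\exp\Bigl(J\sum_yZ_yZ_{y+1}\Bigr),\qquad M(a,b)=e^{Jab+h(a+b)/2},
\]
and we also write $M$ for the tensor powers of $M$. Put $s=\sinh2J$ and $X_\pm=e^{\pm hZ}X$. A direct computation gives
\begin{equation}\label{offd}
o(MZM^{-1})=-s^{-1}ZX_+,\qquad o(M^{-1}ZM)=s^{-1}ZX_- .
\end{equation}
Among all nonzero conserved quantities, choose one with the smallest $\delta$, and write $\delta=n+1$ with $n\ge0$. Let $D=\exp(J\sum_{y=0}^{n-1}Z_yZ_{y+1})$.

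\smallskip\noindent\textbf{Step 1.} We show that there are a matrix $\BB\ne0$ on $(\C^2)^{\otimes n}$ and a number $\lambda\ne0$ such that
\begin{equation}\label{inter}
D\,(X_+\otimes\BB)\,D^{-1}=\lambda\,(M^{-1}\BB M)\otimes X_- .
\end{equation}
Here $\D=\C Z$. So the sum of the operators $Y_1$ of $Q'_t$, over the sets with ends $u$ and $u+n+1$, has the form $Z\otimes M^{-1}\BB_{t+1,u}M\otimes M^{-1}ZM$. The corresponding part of $Q_{t+1}$ is $MZM^{-1}\otimes\BB_{t+1,u}\otimes Z$.

Take $u=0$, and let $O=\sum I_\pi g_\pi$, the sum being over the long patterns of $Q_t$ with minimum $0$. For these patterns,
\[
\varphi_-=\cosh2J+s\,a_0\sigma_{-1},\qquad 1/\varphi_+=\cosh2J-s\,a_n\sigma_{n+1}.
\]
We read off the coefficients of $Z_{n+1}$ and of $Z_{-1}$ in \eqref{split}. With \eqref{parts} and \eqref{offd}, this gives
\[
-sZ_nO=-s^{-1}ZX_+\otimes\BB_{t,0},\qquad sZ_0\,DOD^{-1}=s^{-1}M^{-1}\BB_{t+1,-1}M\otimes ZX_- .
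\]
Eliminating $O$, and arguing in the same way for every $u$, we get
\[
D(X_+\otimes\BB_{t,u})D^{-1}=M^{-1}\BB_{t+1,u-1}M\otimes X_- .
\]
So $\BB_{t,u}\mapsto\BB_{t+1,u-1}$ extends to an injective linear map on the span of these matrices. This span is nonzero, because there is an active pair. Any eigenvector satisfies \eqref{inter}.

\smallskip\noindent\textbf{Step 2.} We show that $\BB$ is invertible. Otherwise $n\ge1$, and $F=\ker\BB$ is a nonzero proper subspace with
\begin{equation}\label{sub}
MD(\C^2\otimes F)=F\otimes\C^2 .
\end{equation}
From $F$ we shall build a conserved quantity with smaller $\delta$.

The space $D(\C^2\otimes F)=M^{-1}F\otimes\C^2$ is invariant under $Z_n$. So $F$ is invariant under $Z$ at its last site. It follows that \eqref{sub} also holds for $F\otimes\C^2$, with $n+1$ in place of $n$. Within this step we may therefore assume that $n=2k-1$ is odd, at the cost of having only $n\le\delta$.

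Write $D=D_{\rm e}D_{\rm o}$, where $D_{\rm e}$ contains the bonds $(0,1),(2,3),\dots,(n-1,n)$. Put $F_0=D_{\rm o}F$, with $F$ on the sites $1,\dots,n$. Apply $D_{\rm e}$ to \eqref{sub}. The bond $(n-1,n)$ preserves $F\otimes\C^2$, and the other bonds of $D_{\rm e}$ are those of $D_{\rm o}$ moved one site to the left. So
\begin{equation}\label{brick}
D_{\rm e}MD_{\rm e}\,(\C^2\otimes F_0)=F_0\otimes\C^2 .
\end{equation}
The operator $D_{\rm e}MD_{\rm e}$ is a tensor product of $k$ identical two-site matrices. For $1\le i\le k$, call the sites $(2i-2,2i-1)$ by the names $(p_{k+1-i},q_i)$ at the input, and $(q_i,p_{k+1-i})$ at the output. With these names the two-site matrix has entries
\begin{equation}\label{G}
G(\alpha',\beta';\alpha,\beta)=\exp\Bigl(J(\alpha+\alpha')(\beta+\beta')+\frac h2(\alpha+\alpha'+\beta+\beta')\Bigr),
\end{equation}
where $\alpha,\alpha'$ refer to the $p$-site and $\beta,\beta'$ to the $q$-site. Let $G_{j,i}$ be this matrix acting on $(p_j,q_i)$. Regard $F_0$ as a subspace on $p_1,\dots,p_{k-1},q_1,\dots,q_k$, and let a superscript $+$ raise all the $p$-indices by one. Then \eqref{brick} reads
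\[
\Bigl(\prod_{i+j=k+1}G_{j,i}\Bigr)(F_0\otimes\C^2_{p_k})=\C^2_{p_1}\otimes F_0^+ .
\]

Let $\Delta$ be the product of the $G_{j,i}$ with $i,j\ge1$ and $i+j\le k$, applied in order of increasing $i+j$. Let $\Omega=G_{1,k}\cdots G_{1,1}$. Then
\begin{equation}\label{triangle}
\Bigl(\prod_{i+j=k+1}G_{j,i}\Bigr)\Delta=\Delta^+\Omega .
\end{equation}
Indeed both sides contain each $G_{j,i}$ with $i+j\le k+1$ once, and factors which share a site appear in the same order. So $F_1=\Delta^{-1}F_0$ satisfies
\[
\Omega\,(F_1\otimes\C^2_{p_k})=\C^2_{p_1}\otimes F_1^+ .
\]
Note that $\Omega$ does not act on $p_2,\dots,p_k$. If the left side is invariant under all operators on $p_j$, for some $j\ge2$, then $F_1$ is invariant under all operators on $p_{j-1}$. By descending induction from $j=k$, we get $F_1=(\C^2)^{\otimes(k-1)}\otimes F_2$, where $F_2$ is a subspace on the $q$-sites. Moreover $\Omega$ preserves $\C^2_{p_1}\otimes F_2$.

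Thus $F_2$ is invariant under the four blocks of $\Omega$ with respect to $p_1$. These blocks are real and symmetric, because \eqref{G} is symmetric in $\beta,\beta'$. So the orthogonal projection $\Pi$ on $F_2$ commutes with $\Omega$. Neither $D_{\rm o}$ nor $\Delta$ acts on $q_k$, so $F_2$ is invariant under $Z_{q_k}$, and $\Pi$ commutes with $Z_{q_k}$ too.

Let $\Pi_0=\Delta\Pi\Delta^{-1}$. By \eqref{triangle}, $D_{\rm e}MD_{\rm e}$ conjugates $1\otimes\Pi_0$ into $\Pi_0\otimes1$. The matrix $\Pi_1=D_{\rm o}^{-1}\Pi_0D_{\rm o}$ is a projection on $F$, so it is not scalar, and it commutes with $Z$ at its last site. Removing the left factor $D_{\rm e}$, we find that $MD$ conjugates $1\otimes\Pi_1$ into $\Pi_1\otimes1$. Also, $1\otimes\Pi_1$ commutes with the bonds $(-1,0)$ and $(n,n+1)$. So conjugation by the full transfer matrix moves $\Pi_1$ one site to the left. Its translates form a nonzero conserved quantity with widths at most $n-1<\delta$. This contradicts the choice of $\delta$.

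\smallskip\noindent\textbf{Step 3.} We return to \eqref{inter}, with the original $n$. If $n=0$, it says that $X_+=\lambda X_-$, which is impossible for $h\ne0$. For $n\ge1$ and $\alpha,\beta\in\{-1,1\}$, define a matrix on $(\C^2)^{\otimes n}$ by
\[
K^{\alpha,\beta}=M\,(1\otimes\langle\alpha|)\,D\,(|\beta\rangle\otimes1).
\]
Since $X_+|-\beta\rangle=e^{h\beta}|\beta\rangle$ and $\langle\alpha|X_-=e^{-h\alpha}\langle-\alpha|$, relation \eqref{inter} gives
\begin{equation}\label{similar}
e^{h\beta}K^{\alpha,\beta}\,\BB=\lambda e^{-h\alpha}\,\BB\,K^{-\alpha,-\beta}.
\end{equation}
With $\sigma_0=\beta$, the entries of $K^{\alpha,\beta}$ are
\[
K^{\alpha,\beta}(\sigma',\sigma)=\mathbf 1_{\sigma_n=\alpha}\prod_{y=1}^ne^{J\sigma_{y-1}\sigma_y}M(\sigma'_y,\sigma_{y-1}).
\]
So its trace is $\Xi^n(\beta,\alpha)$, where $\Xi(a,b)=e^{2Jab+h(a+b)/2}$. As $\BB$ is invertible, \eqref{similar} yields
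\[
e^{h\beta}\,\Xi^n(\beta,\alpha)=\lambda e^{-h\alpha}\,\Xi^n(-\beta,-\alpha).
\]
Taking $\alpha=-\beta$ gives $\lambda=1$. Taking $\alpha=\beta=1$ then gives
\begin{equation}\label{last}
e^{2h}\,\Xi^n(1,1)=\Xi^n(-1,-1).
\end{equation}
By the Cayley--Hamilton theorem, $\Xi^n=\theta\,\Xi+\theta'$ for real numbers $\theta,\theta'$, and the off-diagonal entries show that $\theta>0$. So $\Xi^n(1,1)-\Xi^n(-1,-1)=2\theta e^{2J}\sinh h$ has the sign of $h$. This contradicts \eqref{last}, and Theorem \ref{th:rigid} is proved.

\section{Examples}\label{s-ex}

We now show that neither the condition $h\ne0$ in \eqref{H} nor the invertibility in \eqref{kappa} can be dropped from Theorem \ref{th:main}.

\begin{example}\label{ex:K}
K\"unsch's dynamics \cite{Kun}. Let $d=2$, $J\ne0$, $h=0$, and flip $\sigma_x$ at a rate proportional to $\exp(-2J\sigma_x(\sigma_{x+e_1}+\sigma_{x+e_2}))$.
\end{example}

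\noindent(i) \emph{The measure $\mu$ is invariant.} Up to the constant factor in the rates,
\[
\A_x=e^{-2J\sigma_x(\sigma_{x-e_1}+\sigma_{x-e_2})}-e^{-2J\sigma_x(\sigma_{x+e_1}+\sigma_{x+e_2})}.
\]
Expanding the exponentials gives $\sum_{x_2=t}\A_x=\Psi_t-\Psi_{t-1}$, where
\[
\Psi_t=\sinh2J\sum_y\bigl(\sigma_{(y,t)}\cosh2J-\sigma_{(y+1,t)}\sinh2J\bigr)\sigma_{(y,t+1)} .
\]

\noindent(ii) \emph{For any fixed $r_*\ge1$ and all large $N$, $\L$ is not a sum of balanced operators $\L'_x$ of range $r_*$.} Suppose that it is. Let $n=\lfloor N/2\rfloor$, and consider $\sum_{1\le x_2\le n}(\L_x-\L'_x)$. This operator is also minus the sum over the remaining sites. So each of its transitions takes place in a band of bounded width around height $0$ or around height $n$.

Splitting the operator accordingly, its defect is $\Psi_n-\Psi_0=a_0+a_n$. Here $a_0$ and $a_n$ are null on the respective bands, and depend only on spins at bounded distance from them. For large $N$, the two sides of $\Psi_0+a_0=\Psi_n-a_n$ have no variable in common, so they are constant. By Lemma \ref{lem:Phi}(a), $\Phi_0(\Psi_0)$ is scalar. By Lemma \ref{lem:Phi}(c), $\Psi_0$ is constant, which is false.

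\smallskip
Therefore, for homogeneous Ising models with $J\ne0$ and $d\ge2$, the conclusion of Theorem \ref{th:main} holds if and only if $(d,h)\ne(2,0)$. We do not decide whether the weaker conclusion \eqref{compare} fails in the exceptional case.

\begin{example}
Independent planes. Let $d=3$ and $h=0$, with coupling $J\neq0$ on the horizontal bonds and $0$ on the vertical bonds. Run the dynamics of Example \ref{ex:K} in one horizontal plane.
\end{example}

\noindent The vertical bond matrices are singular, and the planes are independent under $\mu$. Suppose that a decomposition as in Theorem \ref{th:main}(a) exists. Apply its terms to functions of the chosen plane, and average over the other planes. This gives a decomposition of the planar dynamics into balanced operators of bounded range, in contradiction with (ii).

\end{document}
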